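\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Crystals}{\mathsf{Crystals}}
\newcommand{\Modules}{\mathsf{Modules}}
\newcommand{\qg}{U_q(\mathfrak{g})}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Example}{Example}

\begin{document}

\title{Closed Families and the Crystal Commutor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Henriques and Kamnitzer that the crystals of a complex reductive Lie algebra form a coboundary category. We use only the defining property of the crystals $B_\lambda$, that $B_{\lambda+\mu}$ embeds in $B_\lambda\otimes B_\mu$. One induction on words in the lowering operators produces the Sch\"utzenberger involution, replacing both Joseph's uniqueness theorem and the path model. The axioms then follow in a few lines, for crystals and for quantum group modules at once.
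\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The crystal commutor}
Let $\g$ be a finite dimensional complex reductive Lie algebra. Each crystal $B_\lambda$ carries an involution $\xi$ which turns it upside down. Developing an idea of Berenstein, Henriques and Kamnitzer \cite{HK} used it to define
\[
\sigma_{A,B}:A\otimes B\to B\otimes A,\qquad \sigma(a,b)=\xi\big(\xi(b),\xi(a)\big).
\]
Their main result \cite[Theorem 6]{HK} says that these maps make the category of crystals a coboundary category, and that the same formula does so for $\qg$ modules. We reprove this result as Theorem \ref{th:main}.

The hard point is that $\xi$ exists. The crystals $B_\lambda$ are specified by a condition which only mentions their tops, and we must show that they look the same from the bottom.

\subsection{Relation with earlier proofs}
In \cite{HK}, the involution is obtained from two substantial inputs. The Lakshmibai--Seshadri model shows that $B_\lambda$ is generated by a lowest weight element. Joseph's uniqueness theorem \cite[6.4.21]{J} then identifies the inverted crystal with $B_\lambda$. That theorem in turn rests on embedding $B(\infty)$ in an infinite product of elementary crystals (see also \cite[\S 3.3]{JL}).

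There are other routes. One can construct $\xi$ on modules and pass to the crystal limit \cite[\S 6]{KT2}, which relies on Kashiwara's theorems on crystal bases \cite{K}. One can work in the alcove model \cite{Le} or with paths \cite{BBO}. One can also describe $\sigma$ by Kashiwara's involution \cite{KT1} and check the axioms on quiver varieties \cite{Sa}.

Our proof uses no model, no limit crystal and no crystal bases. It starts from the tensor product rule and the definition of the $B_\lambda$, and it quotes no structure theorem about them.

\subsection{Splitting words}
Let $F$ be a word in the lowering operators, involving at least two different letters, with $Fb_\lambda\neq0$. For a suitable fundamental weight $\omega$, the word $F$ acts entirely on the right entry of $(b_\omega,b_\lambda)$, but is shared between the two entries of $(b_\lambda,b_\omega)$. Both pairs are copies of $b_{\lambda+\omega}$. So a question about $F$ becomes a question about two shorter words.

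This gives a uniqueness theorem (Theorem \ref{th:unique}) in which one of the two families being compared need not be generated by highest weight elements. It therefore applies directly to the inverted crystals, and the lowest weight property needs no separate proof.

The device of splitting a word by tensoring with a fundamental weight comes from Kashiwara's grand loop argument \cite[\S 4]{K}, and comparing two crystals layer by layer is familiar from Stembridge's work \cite{St}. What we believe to be new is that this device alone suffices. The inverted crystal and the verification of the cactus axiom are taken from \cite{HK}. Our proof of symmetry isolates one step of \cite[Theorem 4(iii)]{HK}, namely that $\xi$ commutes with $\sigma$.

\subsection{Tensor products}
The statement of the theorem presupposes that $B_\lambda\otimes B_\mu$ is a union of crystals $B_\nu$. This is well known \cite{K,Li1} and is taken for granted in \cite{HK}. A reader who grants it will find the whole proof in sections \ref{se:crystals} and \ref{se:cob}. To show that no difficulty is hidden there, we derive it from the same splitting in section \ref{se:tensor}. We do not revisit the general results of \cite{HK} on cactus groups and moduli spaces, or the comparison with canonical bases.

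\section{Crystals}\label{se:crystals}

Write $\alpha_i,\alpha_i^\vee,\omega_i$ ($i\in I$) for the simple roots, simple coroots and fundamental weights of $\g$, and $\Lambda\supset\Lambda_+$ for the weights and dominant weights. We write $\nu\le\lambda$ if $\lambda-\nu$ is a sum of simple roots.

As in \cite{HK}, a {\bf crystal} is a finite set $B$ with a map $\wt:B\to\Lambda$ and operators $e_i,f_i:B\to B\sqcup\{0\}$. These are mutually inverse where they are nonzero, and they shift weights by $\alpha_i$ and $-\alpha_i$ respectively. The numbers $\varepsilon_i(b)=\max\{n:e_i^nb\ne0\}$ and $\phi_i(b)=\max\{n:f_i^nb\neq0\}$ are required to satisfy
\[
\phi_i(b)-\varepsilon_i(b)=\langle\wt(b),\alpha_i^\vee\rangle .
\]
A {\bf morphism} is a weight preserving map which commutes with all $e_i,f_i$, when extended by $0\mapsto0$.

The {\bf tensor product} $A\otimes B$ is the set of pairs $(a,b)$, of weight $\wt(a)+\wt(b)$, with the following rule:
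\begin{gather*}
e_i\text{ acts on $a$ if }\varepsilon_i(a)>\phi_i(b),\text{ and on $b$ otherwise;}\\
f_i\text{ acts on $a$ if }\varepsilon_i(a)\ge\phi_i(b),\text{ and on $b$ otherwise.}
\end{gather*}
A pair with an entry $0$ is $0$. This product is associative, so we omit brackets.

An element is {\bf highest} if every $e_i$ kills it. For highest $h$, the rule gives
\begin{equation}\label{eq:right}
e_i(h,x)=(h,e_ix)\ \text{ always},\qquad f_i(h,x)=(h,f_ix)\ \text{ if }f_ix\ne0 .
\end{equation}

We write $x\approx y$ if some isomorphism between the connected components of $x$ and $y$ takes $x$ to $y$. This is plactic equivalence (compare \cite{Li2}). It is preserved by the crystal operators and by forming pairs. The letters $F,G$ will denote words in the $f_i$, applied from right to left.

\subsection{Closed families}
We call a family of connected crystals $(C_\lambda)_{\lambda\in\Lambda_+}$ {\bf weakly closed} if:
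\begin{enumerate}
\item $C_\lambda$ has an element $c_\lambda$ of weight $\lambda$, and its other elements have weight $<\lambda$;
\item there are injective morphisms $C_{\lambda+\mu}\to C_\lambda\otimes C_\mu$ for all $\lambda,\mu$.
\end{enumerate}
If in addition every element of $C_\lambda$ has the form $Fc_\lambda$, then the family is {\bf closed}. This last notion is the one used in \cite{J,HK}.

In a weakly closed family, $c_\lambda$ is highest. Comparing weights, we also see that $(c_\lambda,c_\mu)\approx c_{\lambda+\mu}\approx(c_\mu,c_\lambda)$. Together with (\ref{eq:right}), this gives
\begin{equation}\label{eq:swap}
(c_\mu,Fc_\lambda)=F(c_\mu,c_\lambda)\approx F(c_\lambda,c_\mu)\qquad\text{whenever }Fc_\lambda\neq0 .
\end{equation}

\begin{Lemma}\label{le:split}
Let $F=Gf_jf_i^n$ with $j\ne i$ and $n\ge1$, and put $\omega=\omega_j$. In a weakly closed family, if $Fc_\lambda\ne0$ then
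\[
(c_\omega,Fc_\lambda)\approx(F_1c_\lambda,F_2c_\omega),
\]
where $F_1$ and $F_2$ consist of the letters of $F$ which act on the left and on the right entry of $(c_\lambda,c_\omega)$. Both are shorter than $F$.
\end{Lemma}

\begin{proof}
The equivalence is (\ref{eq:swap}). Since $\phi_i(c_\omega)=0$, the first $n$ letters act on the left. Since $\lambda-n\alpha_i+\alpha_j\not\le\lambda$, we have $\varepsilon_j(f_i^nc_\lambda)=0<\phi_j(c_\omega)$, so the next letter acts on the right.
\end{proof}

\begin{Example}
For $\mathfrak{sl}_3$, the lemma reads $(c_{\omega_2},f_2f_1c_{\omega_1})\approx(f_1c_{\omega_1},f_2c_{\omega_2})$.
\end{Example}

From now on, $(B_\lambda)$ is a closed family, with highest elements $b_\lambda$. The category $\g$-$\Crystals$ is defined in terms of such a family: it consists of the crystals all of whose components are isomorphic to crystals $B_\lambda$. It will not matter how the family was constructed.

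\subsection{Uniqueness theorem}

\begin{Theorem}\label{th:unique}
If $(C_\lambda)$ is weakly closed, then $B_\lambda\cong C_\lambda$ for all $\lambda$.
\end{Theorem}

\begin{proof}
Write $x\sim y$ if $x$ and $y$ have the same weight and are killed by the same words in the $e_i$, and set $0\sim0$. Clearly $x\approx y$ implies $x\sim y$. If $x\sim y$, then $e_ix\sim e_iy$, and $x,y$ have the same $\varepsilon_i$ and hence the same $\phi_i$. These numbers decide on which side $e_i$ acts in a pair. So, applying one $e_i$ at a time, we see that $\sim$ is preserved by forming pairs.

We claim that
\begin{equation}\label{eq:claim}
Fb_\lambda\sim Fc_\lambda\qquad\text{for all $F$ and all $\lambda$.}
\end{equation}
We use induction on the length of $F$. The case of the empty word is clear. The induction hypothesis gives equal values of each $\phi_k$ just before the last letter is applied, so the two sides of (\ref{eq:claim}) vanish together. Assume that they are nonzero.

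If $F=f_i^n$, then by weights each side survives exactly the words $e_i^m$ with $m\le n$. Otherwise, take $\omega$ as in Lemma \ref{le:split}, and apply $F$ letter by letter to $(b_\lambda,b_\omega)$ and to $(c_\lambda,c_\omega)$. If the letters so far have gone to the same sides in both pairs, then corresponding entries are related by $\sim$, by the induction hypothesis, and so the next letter also goes to the same side. Thus the two families give the same words $F_1,F_2$. These are shorter than $F$, so
\[
(b_\omega,Fb_\lambda)\approx(F_1b_\lambda,F_2b_\omega)\sim(F_1c_\lambda,F_2c_\omega)\approx(c_\omega,Fc_\lambda).
\]
By (\ref{eq:right}), the $e_i$ ignore the left entries of the two outer pairs. This proves (\ref{eq:claim}).

Each of $B_\lambda,C_\lambda$ has only one element of weight $\lambda$. So two nonzero elements $Fb_\lambda,Gb_\lambda$ are equal exactly when their weights agree and $Fb_\lambda$ survives the word in the $e_i$ which undoes $G$. The same test works in $C_\lambda$. Hence by (\ref{eq:claim}), the formula $\psi(Fb_\lambda)=Fc_\lambda$ defines an injection $B_\lambda\to C_\lambda$ which commutes with the $f_i$ and satisfies $\psi(x)\sim x$. It also commutes with $e_i$: if $e_ix=0$ use $\psi(x)\sim x$, and otherwise apply $\psi$ to $x=f_ie_ix$. Since $C_\lambda$ is connected, $\psi$ is onto.
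\end{proof}

\subsection{The involution}
Let $w_0$ be the longest element of the Weyl group $W$, and define the involution $\theta$ of $I$ by $w_0\alpha_i=-\alpha_{\theta(i)}$. The {\bf inverted crystal} $\overline A$ is the set $A$ with weight map $w_0\circ\wt$, and with $f_{\theta(i)},e_{\theta(i)}$ in the roles of $e_i,f_i$. A {\bf reversal} $A\to B$ is a morphism $A\to\overline B$. The composite of two reversals is a morphism.

Inversion replaces $\varepsilon_i,\phi_i$ by $\phi_{\theta(i)},\varepsilon_{\theta(i)}$. So the tensor product rule shows that
\begin{equation}\label{eq:flip}
\overline{A\otimes B}\cong\overline B\otimes\overline A\qquad\text{via }(a,b)\mapsto(b,a).
\end{equation}

\begin{Proposition}\label{pr:xi}
Each $B_\lambda$ has a unique reversal $\xi:B_\lambda\to B_\lambda$. Applied to each component, it gives an involution of every object of $\g$-$\Crystals$, and these involutions commute with all morphisms.
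\end{Proposition}

\begin{proof}
The weights along an $i$-string are symmetric under the simple reflection $s_i$. So the multiset of weights of any crystal is $W$-invariant, and $\overline{B}_\lambda$ has the same weights as $B_\lambda$, with multiplicities. It is also connected. By (\ref{eq:flip}), the embedding $B_{\lambda+\mu}\to B_\mu\otimes B_\lambda$ gives an embedding $\overline B_{\lambda+\mu}\to\overline B_\lambda\otimes\overline B_\mu$. Thus $(\overline B_\lambda)$ is weakly closed, and Theorem \ref{th:unique} provides $\xi$.

A morphism $B_\lambda\to B_\mu$ takes $b_\lambda$ to the only highest element $b_\mu$. So $\lambda=\mu$ and the morphism is the identity. This shows that $\xi^2=1$, that $\xi$ is unique, and that the componentwise extension is well defined and natural.
\end{proof}

\section{Coboundary categories}\label{se:cob}

Following Drinfel'd \cite{D} and \cite{HK}, a {\bf coboundary category} is a monoidal category with natural isomorphisms $\sigma_{A,B}:A\otimes B\to B\otimes A$ satisfying the symmetry and cactus axioms
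\[
\sigma_{B,A}\circ\sigma_{A,B}=1,\qquad
\sigma_{B\otimes A,C}\circ(\sigma_{A,B}\otimes1)=\sigma_{A,C\otimes B}\circ(1\otimes\sigma_{B,C}),
\]
and such that $\sigma_{\mathbf 1,A}$ is the canonical identification $\mathbf 1\otimes A\cong A\otimes\mathbf 1$.

\subsection{The involution for quantum groups}
Let $\qg$-$\Modules$ be the category of finite dimensional type 1 modules over $\mathbb C(q)$. We use the coproduct
\[
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\quad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,\quad \Delta K_\alpha=K_\alpha\otimes K_\alpha .
\]
This category is semisimple. Its simple objects $V_\lambda$ have only scalar endomorphisms and are determined by their characters, which are $W$-invariant \cite{Lu}.

Composing the Chevalley involution with the diagram automorphism $-w_0$ gives the algebra involution
\[
\tau:E_i\mapsto F_{\theta(i)},\quad F_i\mapsto E_{\theta(i)},\quad K_\alpha\mapsto K_{w_0\alpha}.
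\]
On generators we see that
\begin{equation}\label{eq:coflip}
\Delta\circ\tau=(\tau\otimes\tau)\circ\Delta^{op}.
\end{equation}
A {\bf reversal} of modules is a linear map $r$ with $r(uv)=\tau(u)r(v)$ for all $u\in\qg$. Again, the composite of two reversals is a morphism.

The next result is stated in \cite[\S 2.4]{HK}. We include the argument for the normalization, which follows \cite[\S 6]{KT2}.

\begin{Proposition}\label{pr:qxi}
Each $V_\lambda$ has a reversal $\xi:V_\lambda\to V_\lambda$ with $\xi^2=1$, unique up to sign.
\end{Proposition}

\begin{proof}
Twisting by $\tau$ does not change the character of $V_\lambda$, so there is a nonzero reversal $\xi$, unique up to a scalar. To fix the scalar we use the extremal vectors \cite[\S\S 28.1, 39.3]{Lu}. These are nonzero vectors $v_w$ of weight $w\lambda$, for $w\in W$, such that the divided powers satisfy
\[
F_i^{(n)}v_w=v_{s_iw},\quad E_i^{(n)}v_{s_iw}=v_w\qquad\text{if }\ell(s_iw)>\ell(w),\ n=\langle w\lambda,\alpha_i^\vee\rangle .
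\]
Scale $\xi$ so that $\xi(v_1)=v_{w_0}$. If $\xi(v_w)=v_{w_0w}$ and $\ell(s_iw)>\ell(w)$, then $\xi(v_{s_iw})=E_{\theta(i)}^{(n)}v_{w_0w}=v_{w_0s_iw}$. By induction $\xi(v_{w_0})=v_1$, so $\xi^2=1$.
\end{proof}

Choose the signs arbitrarily, except that $\xi=1$ on the unit object $V_0$, as the unit axiom requires. Extend $\xi$ to $V=\bigoplus_\lambda V_\lambda\otimes\Hom(V_\lambda,V)$ by acting on the first factors. We obtain an involutive reversal of every module, and these commute with all morphisms.

\subsection{The commutor}
We can now treat both categories together. For modules, read $(a,b)$ as $a\otimes b$ and extend linearly.

\begin{Theorem}[Henriques--Kamnitzer]\label{th:main}
With the maps $\sigma_{A,B}(a,b)=\xi(\xi b,\xi a)$, both $\g$-$\Crystals$ and $\qg$-$\Modules$ are coboundary categories.
\end{Theorem}

\begin{proof}
Define $\rho:A\otimes B\to B\otimes A$ by $\rho(a,b)=(\xi b,\xi a)$. It is natural in $A$ and $B$, it satisfies $\rho\rho=1$, and it is a reversal by (\ref{eq:flip}) or (\ref{eq:coflip}). So $\sigma=\xi\rho$ is a natural isomorphism.

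Like any morphism, $\sigma$ commutes with $\xi$. Hence
\[
\sigma=\xi\sigma\xi=\rho\xi,\qquad\text{and so}\qquad \sigma\sigma=\rho\xi\xi\rho=1 .
\]
Since $\xi\sigma=\rho$, the two sides of the cactus axiom send $(a,b,c)$ to
\[
\xi\big(\xi c,\xi\sigma(a,b)\big)=\xi(\xi c,\xi b,\xi a)=\xi\big(\xi\sigma(b,c),\xi a\big).
\]
Finally, $\xi$ is the identity on the unit object ($B_0$ is a single point) and commutes with the unit isomorphisms. So they identify $\sigma_{\mathbf 1,A}$ with $\xi\xi=1$.
\end{proof}

\section{Tensor products}\label{se:tensor}

We close by proving the fact which makes $\g$-$\Crystals$ monoidal. For an abstract closed family, it is usually deduced by combining Joseph's theorem with a model (see \cite[\S 1.4]{M}). Our proof uses Lemma \ref{le:split} and the following cancellation law.

\begin{Lemma}\label{le:cancel}
Let $h,h'$ be highest elements of equal weight. If $(h,x)\approx(h',y)$, then $x\approx y$.
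\end{Lemma}

\begin{proof}
The elements $x,y$ have the same weight. By (\ref{eq:right}) they have the same $\varepsilon_i$, and hence the same $\phi_i$. So each $e_i$ or $f_i$ either kills both of them or acts on the right entry of both pairs. Repeating this, we find that a word $P$ in the $e_i$ and $f_i$ either kills both $x$ and $y$, or else the given isomorphism takes $(h,Px)$ to $(h',Py)$. Thus $Px\mapsto Py$ is an isomorphism of components.
\end{proof}

\begin{Theorem}\label{th:tensor}
Every component of $B_\lambda\otimes B_\mu$ is isomorphic to some $B_\nu$.
\end{Theorem}

\begin{proof}
Each component contains a highest element $h$, whose weight is dominant. We show that $h\approx b_{\wt(h)}$. A pair $(x,y)$ is highest exactly when $y$ is highest and $\varepsilon_i(x)\le\phi_i(y)$ for all $i$. So $h=(Fb_\lambda,b_\mu)$, and we use induction on the length of $F$, for all $\lambda,\mu$ at once.

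Suppose first that $F=f_i^n$ with $n\ge0$. Put $\omega=n\omega_i$ and $x=f_i^nb_\omega$. Then $\lambda-\omega$ is dominant because $Fb_\lambda\ne0$, and $\mu-\omega$ is dominant because $h$ is highest. By (\ref{eq:swap}),
\[
h\approx(b_{\lambda-\omega},k,b_{\mu-\omega}),\qquad\text{where }k=(x,b_\omega).
\]
The element $k$ is highest, of weight $\nu=2\omega-n\alpha_i$. Since $\phi_i(b_\nu)=\langle\nu,\alpha_i^\vee\rangle=0$, equation (\ref{eq:swap}) gives $(b_\nu,x)\approx f_i^n(b_\omega,b_\nu)=(x,b_\nu)$. As also $(b_\nu,b_\omega)\approx(b_\omega,b_\nu)$, we get $(b_\nu,k)\approx(k,b_\nu)$. Lemma \ref{le:cancel} now gives $k\approx b_\nu$, and so $h\approx b_{\wt(h)}$.

For any other $F$, Lemma \ref{le:split} gives
\[
(b_\omega,h)\approx(F_1b_\lambda,F_2b_\omega,b_\mu)
\]
with $F_1,F_2$ shorter than $F$. This element is highest. So $(F_2b_\omega,b_\mu)$ is highest, and by induction it is equivalent to some $b_\kappa$. Then $(F_1b_\lambda,b_\kappa)$ is highest, and by induction again
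\[
(b_\omega,h)\approx(F_1b_\lambda,b_\kappa)\approx b_{\omega+\wt(h)}\approx(b_\omega,b_{\wt(h)}).
\]
Lemma \ref{le:cancel} finishes the proof.
\end{proof}

\subsection{Further directions}
The Weyl group plays no part in the proofs of Theorems \ref{th:unique} and \ref{th:tensor}. For a symmetrizable Kac--Moody algebra there is in general no $\xi$, but the commutor of \cite{KT1} still satisfies the cactus axiom \cite{Sa}. We do not know whether splitting words also gives an elementary proof of that result.

\end{document}
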